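\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}

\title[Non-smooth Siegel boundaries]{Bounded type Siegel disks of dissipative quadratic H\'enon maps do not have smooth boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yampolsky and Yang used renormalization to prove that the golden-mean Siegel disk of a strongly dissipative quadratic H\'enon map is not bounded by a $C^1$ curve. We give a short proof based on power series and classical facts about Hardy spaces. It applies to all dissipative quadratic H\'enon maps and all rotation numbers of bounded type.
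\end{abstract}

\maketitle

\section{Introduction}

Consider a dissipative complex quadratic H\'enon map
\[
H(x,y)=(x^2+c+ay,\,ax),\qquad 0<|a|<1 .
\]
Let $K^+$ be the set of points with bounded forward orbits, and let $J^+=\partial K^+$. Suppose that $H$ has a fixed point with multipliers $\mu=e^{2\pi i\theta}$ and $\nu$, and write $H=H_{\mu,\nu}$. The Jacobian of $H$ is $\mu\nu=-a^2$, so $0<|\nu|<1$. Throughout, $\theta$ is an irrational number of \emph{bounded type}: for some $c_0>0$,
\begin{equation}\label{eq:type}
|\mu^k-1|\ge c_0/k\qquad\text{for all }k\ge1 .
\end{equation}
The basic example is $\theta_*=(\sqrt5-1)/2$, for which we write $\mu=\mu_*$.

Such a fixed point is \emph{semi-Siegel}. There is an injective holomorphic map $\phi:\D\times\C\to\C^2$, sending the origin to the fixed point, such that
\begin{equation}\label{eq:lin}
H(\phi(z,w))=\phi(\mu z,\nu w),
\end{equation}
and whose image, the \emph{Siegel cylinder}, is a component of the interior of $K^+$ (see \cite{BS,MNTU}). The \emph{Siegel disk} $\Delta=\phi(\D\times\{0\})$ is bounded. It is closed in the cylinder, so its boundary $\partial\Delta:=\overline\Delta\setminus\Delta$ satisfies
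\begin{equation}\label{eq:julia}
\partial\Delta\subset J^+ .
\end{equation}
We call $\partial\Delta$ \emph{$C^1$-smooth} if it is a Jordan curve which has a $C^1$ parametrization with nowhere vanishing derivative.

Gaidashev, Radu and Yampolsky \cite{GaRY} found $\delta>0$ such that for $\mu=\mu_*$ and $|\nu|<\delta$, the set $\partial\Delta$ is a Jordan curve, and the boundary extension of $\phi(\cdot,0)$ is not $C^1$. Yampolsky and Yang then settled the question for the curve itself:

\begin{thm}[\cite{YY}]\label{thm:yy}
For $|\nu|<\delta$, the Siegel disk of $H_{\mu_*,\nu}$ does not have a $C^1$-smooth boundary.
\end{thm}

\noindent
Later, Yang \cite{Y} showed that for a dense $G_\delta$ set of small $\nu$ this boundary is not even a quasicircle. All of these results rest on the two-dimensional renormalization theory of \cite{GaYa}, whose hyperbolicity theorem has a computer-assisted proof. In \cite{YY}, the critical point of the limit of the renormalizations forces the curve to turn by a definite angle, and distortion estimates carry this turning back to small scales of $\partial\Delta$.

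In this note we prove Theorem~\ref{thm:yy} without using renormalization or any of its consequences. The argument does not need $\nu$ to be small, and gives:

\begin{mainthm}
Let $\theta$ be of bounded type, $\mu=e^{2\pi i\theta}$, and $0<|\nu|<1$. Then the Siegel disk of $H_{\mu,\nu}$ does not have a $C^1$-smooth boundary.
\end{mainthm}

There are two steps. If $\partial\Delta$ is smooth, then the derivative of $\phi$ along $\D\times\{0\}$ belongs to the Hardy space $\cH^6$ (\S\ref{sec:smooth}). But in that case a Riccati inequality continues it beyond the unit circle, which contradicts \eqref{eq:julia} (\S\ref{sec:cont}).

The plan of continuing the linearization across an unobstructed boundary goes back to Ghys \cite{Gh}. The use of a Schwarzian derivative to make up for the small divisors is due to Herman \cite{He}, and was applied to one-dimensional Siegel disks of bounded type by Graczyk and \'Swi\c{a}tek \cite{GS}. What we add is a version of this device for H\'enon maps: the closed system of equations in Lemma~\ref{lem:system}.

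\begin{remark}
The value $\nu=0$ corresponds to a quadratic polynomial rather than to a H\'enon map, and there the statement is classical. The polynomial acts homeomorphically on $\partial\Delta$, which passes through the critical point \cite{Do}, while $x^2+c$ folds any $C^1$ arc through $0$ into a cusp.
\end{remark}

\section{Review of Hardy spaces and small divisors}

This section collects the classical tools that we need. The letter $C$ stands for positive constants that may change from line to line.

\subsection{Hardy spaces}
Let $\T=\partial\D$. For a continuous function $g$ on $\D$, denote by $\|g\|_{p,r}$ the $L^p$ mean of $|g|$ over the circle $|z|=r$. The space $\cH^p$ consists of the holomorphic $g$ for which these means are bounded in $r<1$. We use the following facts from \cite[Chapters 2 and 3]{Du}.

\begin{enumerate}
\item[(H1)] A function $g\not\equiv0$ in $\cH^p$ has non-zero radial limits a.e.\ on $\T$. If $g\in\cH^1$, then $g$ is the Poisson integral of these limits. Hence, if they are real a.e.\ on an open arc, then $g$ extends across the arc by Schwarz reflection.
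\item[(H2)] Every $G\in\cH^{1/2}$ factors as $G_1G_2$, with $G_1,G_2\in\cH^1$ and $|G_1|=|G_2|$ a.e.\ on $\T$.
\item[(H3)] If $g\in\cH^1$ agrees a.e.\ on $\T$ with a function of bounded variation, then $g$ is continuous on $\overline\D$, $g'\in\cH^1$, and $\frac{d}{dt}g(e^{it})=ie^{it}g'(e^{it})$ a.e.
\end{enumerate}

The next lemma combines Zygmund's estimate for conjugate functions with an argument of Neuwirth and Newman \cite{NN} (see also \cite{HS}).

\begin{lem}\label{lem:sector}
Let $p\ge1$ and $g\in\cH^1$. Suppose that $g\ne0$ and $|\arg g|\le\pi/(3p)$ a.e.\ on an open arc $I\subset\T$. Then there is an open subarc $I'\subset I$ such that $\int_{I'}|g(r\zeta)|^{\pm p}\,|d\zeta|$ stay bounded as $r\to1$.
\end{lem}

\begin{proof}
Let $q$ be a holomorphic function whose imaginary part is the Poisson integral of $\mathbf 1_I\arg g$. Then $|e^{\pm pq}|\le2\operatorname{Re}e^{\pm pq}$, so $e^{\pm q}\in\cH^p$ by the mean value property. Thus $G=ge^{-q}$ belongs to $\cH^{1/2}$, and it is positive a.e.\ on $I$. Write $G=G_1G_2$ as in (H2). Then $G_2=\overline{G_1}$ a.e.\ on $I$, so $G_1+G_2$ and $i(G_1-G_2)$ are real there. By (H1), they extend holomorphically across $I$, and hence so does $G$. Choose $I'$ whose closure lies in $I$ and contains no zero of $G$. Near $I'$, the function $|g|$ is comparable to $|e^q|$.
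\end{proof}

\subsection{Majorants and small divisors}
The Cauchy majorant of $g=\sum g_kz^k$ is $\widehat g(r)=\sum|g_k|r^k$. For power series with non-negative coefficients, $X\ll Y$ means that each coefficient of $X$ is at most the corresponding one of $Y$. We have $\widehat{gh}\ll\widehat g\,\widehat h$ and $\widehat{g'}=(\widehat g)'$. Also, if $X(0)\ge1$, then $X^j\ll X^k$ for $j\le k$.

The following is a form of R\"ussmann's estimate \cite{R}.

\begin{lem}\label{lem:div}
If $\alpha$ is holomorphic in $\D$ and $F(z)=\mu\alpha(\mu z)-\alpha(z)$ belongs to $\cH^2$, then $(1-r)\,\widehat\alpha(r)\to0$ as $r\to1$.
\end{lem}

\begin{proof}
By \eqref{eq:type}, the points $1,\mu,\dots,\mu^N$ are at least $c_0/N$ apart. Counting them in order on each side of $1$ gives
\[
s_N:=\sum_{k=1}^N|\mu^k-1|^{-2}\le C\sum_{j\ge1}(N/j)^2\le CN^2 .
\]
Therefore
\[
\sum_{k\ge0}\frac{r^{2k}}{|\mu^{k+1}-1|^2}=(1-r^2)\sum_{k\ge0}s_{k+1}r^{2k}\le\frac{C}{(1-r)^2}.
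\]
Since $\alpha_k=F_k/(\mu^{k+1}-1)$, the Cauchy--Schwarz inequality yields
\[
\limsup_{r\to1}\,(1-r)\,\widehat\alpha(r)\le C\Big(\sum_{k\ge m}|F_k|^2\Big)^{1/2}
\]
for every $m$. Let $m\to\infty$.
\end{proof}

\section{Proof of Main Theorem}

\subsection{Preliminaries}
For $z\in\D$, set
\[
f(z)=\phi(z,0),\qquad U(z)=f'(z),\qquad V(z)=\partial_w\phi(z,0),
\]
and let $u$ and $v$ be the first coordinates of the vectors $U$ and $V$. Denote
\[
M(z)=DH(f(z))=\begin{bmatrix}2f_1(z)&a\\a&0\end{bmatrix},
\]
where $f_1$ is the first coordinate of $f$. Below, a function written without an argument is evaluated at $z$. Differentiating \eqref{eq:lin}, we get
\begin{equation}\label{eq:frame}
MU=\mu\,U(\mu z),\qquad MV=\nu\,V(\mu z).
\end{equation}
Since $\det M=\mu\nu$, the non-vanishing function $\det(U,V)$ is invariant under $z\mapsto\mu z$, and so is constant. We rescale $w$ so that
\[
\det(U,V)\equiv1 .
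\]

\begin{lem}\label{lem:system}
Let $\kappa=-2/a$. There are holomorphic functions $\alpha,\beta,\gamma$ on $\D$ such that
\begin{equation}\label{eq:ode}
u'=\alpha u+\beta v,\qquad v'=\gamma u-\alpha v,
\end{equation}
and
\begin{equation}\label{eq:coh}
\begin{aligned}
\mu\,\alpha(\mu z)-\alpha&=\kappa u^2v,\\
\mu^2\beta(\mu z)-\nu\beta&=-\kappa\nu u^3,\\
\nu\,\gamma(\mu z)-\gamma&=\kappa uv^2 .
\end{aligned}
\end{equation}
Moreover, $S:=\alpha'-\alpha^2/2$ satisfies
\begin{equation}\label{eq:schwarz}
\mu^2S(\mu z)-S=\kappa(2\beta uv^2+\gamma u^3)-\tfrac12\kappa^2u^4v^2 .
\end{equation}
\end{lem}

\begin{proof}
Put $\alpha=\det(U',V)$, $\beta=\det(U,U')$ and $\gamma=\det(V',V)$. As $\det(U,V)\equiv1$, we have $U'=\alpha U+\beta V$ and $V'=\gamma U-\alpha V$, which gives \eqref{eq:ode}.

Let $\mathbf e=(1,0)$. Differentiating \eqref{eq:frame} gives
\[
\mu^2U'(\mu z)=MU'+2u^2\mathbf e,\qquad \mu\nu V'(\mu z)=MV'+2uv\,\mathbf e .
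\]
Since $\det(\mathbf e,MU)=au$ and $\det(\mathbf e,MV)=av$, it follows that
\begin{align*}
\mu^2\nu\,\alpha(\mu z)&=\det(MU'+2u^2\mathbf e,\,MV)=\mu\nu\alpha+2au^2v,\\
\mu^3\beta(\mu z)&=\det(MU,\,MU'+2u^2\mathbf e)=\mu\nu\beta-2au^3,\\
\mu\nu^2\gamma(\mu z)&=\det(MV'+2uv\,\mathbf e,\,MV)=\mu\nu\gamma+2auv^2 .
\end{align*}
This is \eqref{eq:coh}, because $2a=\kappa\mu\nu$.

Finally, let $F=\kappa u^2v$, so that $\mu\alpha(\mu z)=\alpha+F$. Then
\[
\mu^2S(\mu z)=(\alpha+F)'-\tfrac12(\alpha+F)^2=S+F'-\alpha F-\tfrac12F^2,
\]
and $F'-\alpha F=\kappa(2\beta uv^2+\gamma u^3)$ by \eqref{eq:ode}.
\end{proof}

The function $S$ plays the role of the Schwarzian derivative. What matters is that $\alpha$ has cancelled from the right-hand side of \eqref{eq:schwarz}.

\subsection{Continuation of the linearizing map}\label{sec:cont}

\begin{prop}\label{prop:cont}
If $u,v\in\cH^6$, then $u$ and $v$ extend holomorphically to a disk $|z|<R$ with $R>1$.
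\end{prop}

\begin{proof}
Set
\[
A=\widehat\alpha,\qquad B=\widehat\beta+\widehat\gamma,\qquad X=1+\widehat u+\widehat v,\qquad Y=A+X^6 .
\]
By \eqref{eq:ode},
\begin{equation}\label{eq:X}
X'\ll(A+B)X .
\end{equation}
The equations for $\beta$ and $\gamma$ in \eqref{eq:coh} have no small divisors: they multiply the $k$-th Taylor coefficients by $\mu^{k+2}-\nu$ and $\nu\mu^k-1$, whose moduli are at least $1-|\nu|$. In particular, $B\ll CX^3$.

\emph{Step 1: $(1-r)Y(r)\to0$ as $r\to1$.}
The right-hand sides of \eqref{eq:coh} belong to $\cH^2$. Hence $\beta,\gamma\in\cH^2$, and $B(r)\le C(1-r)^{-1/2}$ by the Cauchy--Schwarz inequality. By Lemma~\ref{lem:div}, $(1-r)A(r)\to0$. Now \eqref{eq:X} gives $(1-r)(\log X)'\to0$. So $X(r)=O((1-r)^{-\epsilon})$ for every $\epsilon>0$, and the claim follows.

\emph{Step 2: $Y'\ll C_1(1+r)Y^2$ for some $C_1>0$.}
By \eqref{eq:X},
\[
(X^6)'\ll6(A+CX^3)X^6\ll CY^2 .
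\]
The right-hand side $P$ of \eqref{eq:schwarz} satisfies $\widehat P\ll CX^6$, and by \eqref{eq:type},
\[
|S_k|=|P_k|/|\mu^{k+2}-1|\le C(k+1)|P_k| .
\]
Thus $\widehat S\ll C\big(X^6+r(X^6)'\big)\ll C(1+r)Y^2$. Since $A'\ll\widehat S+A^2/2$, the claim follows.

\emph{Step 3: $Y$ converges beyond $r=1$.}
Let $Y_N\ge1$ be the Taylor polynomial of $Y$ of degree $N$. The coefficients of $Y^2$ and $Y_N^2$ agree up to degree $N$, so Step 2 holds for $Y_N$ as well. Hence $(1/Y_N)'\ge-3C_1$ on $[0,2]$. By Step 1, we can choose first $r<1$ and then $R\in(1,2)$ so that $3C_1(R-r)<1/Y(r)$. For all $N$,
\[
\frac1{Y_N(R)}\ge\frac1{Y(r)}-3C_1(R-r)>0 .
\]
Therefore $Y(R)<\infty$. It remains to note that $\widehat u+\widehat v\ll Y$.
\end{proof}

\begin{cor}\label{cor:not}
The functions $u$ and $v$ do not both belong to $\cH^6$.
\end{cor}

\begin{proof}
Suppose that they do. The second rows of \eqref{eq:frame} express the second coordinates of $U$ and $V$ through $u$ and $v$. So $U$, $V$ and $f$ all extend to $|z|<R$, and the identities between them persist. The map $\Psi(z,w)=f(z)+wV(z)$ has Jacobian $1$ along $w=0$, and
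\[
H(\Psi(z,w))=\Psi(\mu z,\nu w)+w^2v(z)^2\,\mathbf e .
\]
Fix $\rho\in(1,R)$. By the inverse function theorem, for $|z|\le\rho$ and $|w|<\eta$, with $\eta$ small, we have $H(\Psi(z,w))=\Psi(z_1,w_1)$, where
\[
|z_1-\mu z|+|w_1-\nu w|\le C|w|^2\le(1-|\nu|)|w| .
\]
Then $|w_1|\le|w|$ and $|z_1|+|w_1|\le|z|+|w|$. So the image under $\Psi$ of $\{|w|<\eta,\ |z|+|w|<\rho\}$ is mapped into itself by $H$. This image is a bounded neighbourhood of $\overline\Delta$. Hence $\partial\Delta$ lies in the interior of $K^+$, contrary to \eqref{eq:julia}.
\end{proof}

\subsection{A smooth boundary is impossible}\label{sec:smooth}

From now on, assume that $\partial\Delta$ is $C^1$-smooth.

\begin{lem}\label{lem:tangent}
The coordinates of $U$ belong to $\cH^1$, and there is a continuous map $\tau:\T\to\C^2\setminus\{0\}$ such that $i\zeta U(\zeta)$ is a positive multiple of $\tau(\zeta)$ for a.e.\ $\zeta\in\T$.
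\end{lem}

\begin{proof}
Since $f$ is a homeomorphism of $\D$ onto the bounded set $\Delta$, its radial limits exist a.e.\ and lie in $\partial\Delta$. They satisfy $f(\mu\zeta)=H(f(\zeta))$. We apply Poincar\'e's classification \cite[Chapter 11]{KH} to the circle homeomorphism $H|_{\partial\Delta}$.

If it has a periodic point, then some iterate $H^m$, $m\ge1$, fixes all of its recurrent points. The push-forward of Lebesgue measure by $f$ is invariant, so $f(\zeta)$ is recurrent for a.e.\ $\zeta$. Then $f(\mu^mz)\equiv f(z)$ by (H1), which is absurd as $f$ is injective.

So there is a continuous monotone map $\chi:\partial\Delta\to\T$ of degree one with $\chi\circ H=\lambda\chi$, where $\lambda\ne1$. Thus $\chi(f(\mu\zeta))=\lambda\,\chi(f(\zeta))$ a.e. Comparing Fourier coefficients, we find that $\chi(f(\zeta))$ is a.e.\ a constant multiple of $\zeta^n$, for some $n\ne0$. All but countably many fibres of $\chi$ are single points. Hence $f$ agrees a.e.\ on $\T$ with a map that runs monotonically $|n|$ times around $\partial\Delta$. This map has bounded variation, because $\partial\Delta$ has finite length.

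By (H3), the coordinates of $U$ are in $\cH^1$ and $f$ is continuous on $\overline\D$. So $f(e^{it})=\sigma(s(t))$, where $\sigma$ is a periodic arclength parametrization of $\partial\Delta$ and $s$ is continuous and non-decreasing. Put $\tau(e^{it})=\sigma'(s(t))$. Then $ie^{it}U(e^{it})=s'(t)\tau(e^{it})$ a.e., and $s'\ne0$ a.e.\ by (H1).
\end{proof}

\begin{lem}\label{lem:means}
For every $p\ge1$, the means $\|U\|_{p,r}$ and $\big\||U|^{-1}\big\|_{p,r}$ are bounded in $r<1$.
\end{lem}

\begin{proof}
Choose independent complex linear functionals $\ell_1,\ell_2$ on $\C^2$ with $\ell_j(\tau(1))=1$. By Lemma~\ref{lem:tangent}, both functions $g_j(z)=\ell_j(izU(z))$ satisfy the hypotheses of Lemma~\ref{lem:sector} on a short arc around $1$. Near $\T$, the norm $|U|$ is comparable to $|g_1|+|g_2|$. Applying Lemma~\ref{lem:sector} twice, we get an open arc $I$ such that $\int_I|U(r\zeta)|^{\pm p}|d\zeta|$ stay bounded as $r\to1$.

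The matrices $M$ and $M^{-1}$ are bounded on $\D$, so $|U(\mu z)|$ is comparable to $|U(z)|$ by \eqref{eq:frame}. The same bound therefore holds on each arc $\mu^jI$, and finitely many of these arcs cover $\T$. Finally, $U$ has no zeros in $\D$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Decompose $V=hU+W$, where $h$ is a continuous function and $W$ is orthogonal to $U$ for the standard Hermitian product. Since $\det(U,W)=1$, we have $|W|=|U|^{-1}$. By \eqref{eq:frame},
\[
\nu V(\mu z)=\mu h\,U(\mu z)+MW .
\]
Taking components along $U(\mu z)$, we obtain
\[
|\mu h(z)-\nu h(\mu z)|\le\frac{C}{|U(z)|\,|U(\mu z)|}.
\]
The means over circles are invariant under rotation, so
\[
(1-|\nu|)\,\|h\|_{12,r}\le C\,\big\||U|^{-1}\big\|_{24,r}^2 .
\]
By Lemma~\ref{lem:means}, the means $\|U\|_{6,r}$ and
\[
\|V\|_{6,r}\le\|h\|_{12,r}\,\|U\|_{12,r}+\big\||U|^{-1}\big\|_{6,r}
\]
are bounded in $r<1$. Thus $u,v\in\cH^6$, which contradicts Corollary~\ref{cor:not}.
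\end{proof}

\end{document}
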